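\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Proof of the Tight Welfare Bound for\\
Truthful Fair Division between Two Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider truthful mechanisms that divide indivisible items, without payments, between two additive agents with i.i.d.\ values. Halpern, Psomas, and Zhang proved that the best welfare guarantee of such mechanisms is $\frac{2+\sqrt2}{4}\approx 0.854$, and that this guarantee is compatible with envy-freeness with high probability. Their upper bound rests on the classification of all truthful two-agent mechanisms, followed by a case analysis.

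We give a short proof from first principles that needs neither. It uses one identity: if $A(u,v)$ is the indicator vector of the first agent's bundle, then, away from ties, $A(u,v)-A(v,u)=B(u)-B(v)$ for some bundle-valued map $B$. Every truthful mechanism therefore has the expected welfare of a rule that ignores the second agent. We also derive both positive results from a single completed square, and we obtain the asymptotically optimal truthful welfare for each individual distribution.
\end{abstract}

\section{Introduction}

We consider the division of indivisible items between two agents who have additive values, cannot make payments, and may lie. The designer would like the outcome to have high welfare and no envy, and would like honest reporting to be a dominant strategy. On worst-case inputs these goals conflict \citep{ABCM}.

For random inputs, \citet{HPZ} determined how much welfare truthfulness costs. When all values are i.i.d., a dominant-strategy incentive compatible (DSIC) mechanism can secure a $\frac{2+\sqrt2}{4}$ fraction of the optimal expected welfare as the number of items grows, even while avoiding envy with high probability. No larger fraction can be guaranteed.

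The impossibility is the hard part, because it concerns all mechanisms. The only earlier proof that we know of has two layers. The first is the theorem of \citet{ABCM}, itself the product of a long argument, that every two-agent DSIC mechanism splits into picking components and exchange components. The second bounds the welfare of each component. For exchanges, this involves cases on the size of the trade and on the number of rare high values, and a convex-order comparison of hypergeometric and binomial laws.

Yet the final constant is simply that of a stopping problem with two draws. In this paper we ask whether the incentive constraints explain this directly, without a list of the mechanisms that satisfy them.

\subsection{Our Contribution}

We reprove the whole two-agent result of \citet[Section~3.1]{HPZ}, under the same hypotheses. It consists of the impossibility (Theorem~\ref{thm:upper}), the matching prior-independent mechanism (Proposition~\ref{prop:match}), and the envy-free version (Theorem~\ref{thm:fair}). The proofs invoke no result from that paper or from the other works cited below.

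For the impossibility, we observe that when the agents are identically distributed, expected welfare depends only on how the allocation changes when the two reports are swapped. We show that this change always has the form $B(u)-B(v)$ (Lemma~\ref{lem:swap}). This lemma is the new ingredient. Its three-paragraph proof replaces both the classification and the analysis of exchanges.

For the positive results, we keep the mechanisms of \citet{HPZ} and shorten the analysis. A binomial count replaces their coupling with quantile-threshold mechanisms. The inequality $(s-2r)^2\ge0$, used at two values of $r$, replaces their piecewise estimates.

The argument also gives slightly more. For every distribution, the optimal DSIC welfare per item converges to $\E\max(X,\E X)$, where $X$ is a single value (Corollary~\ref{cor:exact}).

\subsection{Related Work}

\paragraph{Incentives in Fair Division.}
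The closest work is \citet{HPZ}. The three statements we reprove are theirs, as are the hard distribution, the two choices of quota, and the connection to prophet inequalities. Our bound for a rule that ignores one agent is a general form of their bound for picking components. Lemma~\ref{lem:swap} could also be checked, component by component, from the classification of \citet{ABCM}; our point is that it is much easier to prove than that classification.

The tools behind the lemma are standard. Comparing the incentive constraints of two types to locate the hyperplane between them is familiar from work on weak monotonicity \citep[e.g.,][]{SY}. Crossing one hyperplane at a time is the usual gallery argument for hyperplane arrangements. Symmetrization over the agents was used for no-money allocation by \citet{GC}.

\paragraph{Prophet Inequalities and Bilateral Trade.}
The constant $\frac{2+\sqrt2}{4}$ is the two-draw i.i.d.\ prophet constant of \citet{HK}. \citet[Section~7.3]{Li} gives a recent derivation by Cauchy--Schwarz, and \citet{HMP} show that the constant is unchanged for egalitarian welfare. These results concern stopping rules, so they do not by themselves constrain mechanisms that use both reports.

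\citet{KPV} obtain the same constant, with essentially the same three-point distribution, for posted prices in symmetric bilateral trade. Their welfare formula for a posted price uses the symmetry of buyer and seller. It can be read as the one-trade case of the cancellation that we establish for all DSIC mechanisms.

\section{Model}

There are two agents and $m\ge1$ items. We identify a bundle with its indicator vector in $\{0,1\}^m$. Agents 1 and 2 have valuations $u,v\in\R^m_{\ge0}$, and value a bundle $S$ at $u\cdot S$ and $v\cdot S$, respectively.

As in \citet{HPZ}, mechanisms are deterministic and allocate every item. A \emph{mechanism} is thus a map $A$ that, on reports $(u,v)$, gives the bundle $A(u,v)$ to agent 1 and the bundle $\one-A(u,v)$ to agent 2. It is \emph{DSIC} if, for all $u,u',v,v'$,
\[
u\cdot A(u,v)\ge u\cdot A(u',v)
\qquad\text{and}\qquad
v\cdot(\one-A(u,v))\ge v\cdot(\one-A(u,v')).
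\]
Its welfare is the sum of the two utilities,
\begin{equation}\label{eq:sw}
\sw_A(u,v)=v\cdot\one+(u-v)\cdot A(u,v).
\end{equation}

The $2m$ values are independent draws from a distribution $\D$. We call $\D$ \emph{valid} if it is nonnegative and bounded and has a continuous distribution function (and hence positive variance). Throughout, $X$ and $Y$ are independent draws from $\D$, and
\[
\mu=\E X,\qquad \OPT=\E\max(X,Y).
\]
The optimal expected welfare is $m\cdot\OPT$. The \emph{approximation ratio} of $A$ is $\E[\sw_A]/(m\cdot\OPT)$.

An allocation is \emph{envy-free} if each agent values their own bundle at least as much as the other bundle. The terms $o(1)$ and ``with high probability'' refer to $m\to\infty$ with $\D$ fixed. We write $x^+=\max(x,0)$ and
\[
\alpha=\frac{2+\sqrt2}{4},\qquad r_0=\frac{2-\sqrt2}{2}.
\]

\section{DSIC Mechanisms}

\subsection{Two Agents}

We start with the impossibility.

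\begin{theorem}[\citealp{HPZ}]\label{thm:upper}
For every $\varepsilon>0$ there is a valid distribution under which, for every $m$, every two-agent DSIC mechanism has approximation ratio less than $\alpha+\varepsilon$.
\end{theorem}

An example shows the idea. Let agent 1 own $S$, let agent 2 own $T=\one-S$, and let them trade when both gain. Write $a(x)=1$ if the valuation $x$ prefers $T$ to $S$, and $a(x)=0$ otherwise. Ignoring ties,
\[
A(u,v)=S+a(u)\bigl(1-a(v)\bigr)(T-S).
\]
The reports interact only through the product $a(u)a(v)$. This product is symmetric, so it cancels in $A(u,v)-A(v,u)$. We will show that the interaction cancels in every DSIC mechanism. To do so, we group valuations by how they rank the bundles.

\begin{definition}[Walls and cells]
A \emph{wall} is a hyperplane $(S-T)^\perp\subseteq\R^m$, where $S$ and $T$ are distinct bundles. A valuation is \emph{generic} if it lies on no wall. The walls cut the generic valuations into finitely many open convex sets, called \emph{cells}. Two cells are \emph{adjacent across $H$} if $H$ is the only wall that separates them.
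\end{definition}

Any two cells are joined by a \emph{chain} of successively adjacent cells that crosses only the walls separating those two. Indeed, take $x$ in the first cell. Take $y$ in the second cell, outside the finitely many proper subspaces $\R x+(H\cap H')$, where $H\ne H'$ are walls. The segment from $x$ to $y$ then meets walls one at a time, and it meets only those that separate its endpoints.

\begin{lemma}[Swapping the reports]\label{lem:swap}
For every DSIC mechanism $A$ there is a map $B$ from generic valuations to bundles, constant on each cell, such that
\[
A(u,v)-A(v,u)=B(u)-B(v)\qquad\text{for all generic }u,v.
\]
\end{lemma}

\begin{proof}
Let $\Phi(u,v)=A(u,v)-A(v,u)$. Then $\Phi(u,v)=-\Phi(v,u)$ and $\Phi(u,u)=0$.

\textbf{Moving One Report.}
Fix the report of either agent. Suppose that the other agent receives distinct bundles $S$ and $S'$ from generic reports $x$ and $x'$. Truthfulness gives
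\[
x\cdot(S-S')\ \ge\ 0\ \ge\ x'\cdot(S-S'),
\]
so the wall $(S-S')^\perp$ separates $x$ from $x'$. Hence moving a report within a cell does not change $A$, and moving it to a cell adjacent across $H$ changes $A$ by a vector orthogonal to $H$, possibly zero. Both properties pass to $\Phi$. For the rest of the proof, we regard the arguments of $\Phi$ as cells.

\textbf{Moving Both Reports.}
Let $v,v'$ be adjacent across $H$. We claim that
\[
J(u)=\Phi(u,v)-\Phi(u,v')
\]
does not depend on $u$. Each $J(u)$ is orthogonal to $H$. If $u,u'$ are adjacent across a wall $H'\ne H$, then
\[
J(u)-J(u')=\bigl[\Phi(u,v)-\Phi(u',v)\bigr]-\bigl[\Phi(u,v')-\Phi(u',v')\bigr]
\]
is orthogonal to $H'$ as well as to $H$, so it is zero. Every cell $u$ lies on the same side of $H$ as one of $v,v'$, and is joined to that cell by a chain that does not cross $H$. Thus $J(u)$ equals $J(v)$ or $J(v')$. These two values agree, since
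\[
J(v)=-\Phi(v,v')=\Phi(v',v)=J(v').
\]

\textbf{Defining $B$.}
Now let $v,z$ be any two cells. Summing the claim along a chain from $v$ to $z$ shows that $\Phi(u,v)-\Phi(u,z)$ does not depend on $u$. Its value at $u=v$ is $-\Phi(v,z)$, so
\[
\Phi(u,z)=\Phi(u,v)+\Phi(v,z)\qquad\text{for all cells }u,v,z.
\]
Define $B(u)=\max_z\Phi(u,z)$, with the maximum taken separately in each coordinate. Maximizing the last display over $z$ gives $B(u)=\Phi(u,v)+B(v)$. Finally, $B(u)\in\{0,1\}^m$, because $\Phi$ has entries in $\{-1,0,1\}$ and $\Phi(u,u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We first bound the welfare under an arbitrary valid distribution, and then choose the distribution.

\textbf{The Welfare Bound.}
Let $A$ be DSIC. The values are independent and have no atoms, so $u$ and $v$ are generic almost surely. The pairs $(u,v)$ and $(v,u)$ have the same law. Using this symmetry, then Lemma~\ref{lem:swap}, and then the symmetry again, we get
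\begin{align*}
\E\bigl[(u-v)\cdot A(u,v)\bigr]
&=\tfrac12\,\E\bigl[(u-v)\cdot(A(u,v)-A(v,u))\bigr]\\
&=\tfrac12\,\E\bigl[(u-v)\cdot(B(u)-B(v))\bigr]\\
&=\E\bigl[(u-v)\cdot B(u)\bigr].
\end{align*}
Since $v$ is independent of $u$, the last expression equals $\sum_j\E[(u_j-\mu)B_j(u)]$, which is at most $m\,\E[(X-\mu)^+]$. By \eqref{eq:sw},
\begin{equation}\label{eq:bound}
\E[\sw_A]\le m\,\E\max(X,\mu).
\end{equation}

\textbf{The Hard Distribution.}
Let $q=2-\sqrt2$ and $0<p<1-q$. Let $Z$ equal $(1-q)/p$ with probability $p$, equal $1$ with probability $q$, and equal $0$ otherwise. Then $\E Z=1$ and $\E\max(Z,1)=2-q-p$. For an independent copy $Z'$,
\[
\E\min(Z,Z')=(p+q)^2+p^2\Bigl(\frac{1-q}{p}-1\Bigr)=q^2+p(1+q).
\]
Let $\D$ be the law of $Z$ plus independent uniform noise on $[0,p]$. This distribution is valid, and
\[
\E\max(X,\mu)\le\E\max(Z,1)+p=2-q,
\qquad
\OPT\ge\E\max(Z,Z')=2-q^2-p(1+q).
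\]
By \eqref{eq:bound}, for every $m$, the ratio of every DSIC mechanism is at most
\[
\frac{2-q}{2-q^2-p(1+q)}.
\]
As $p\to0$, this tends to $\frac{\sqrt2}{4\sqrt2-4}=\alpha$.
\end{proof}

\paragraph{A Matching Bound.}
For $r\in[0,1]$, the mechanism \emph{Pick-$r$} assigns to agent 1 the $\lfloor rm\rfloor$ items on which agent 1 bids most, breaking ties by index. It is DSIC: an honest agent 1 gets a best bundle of that size, and agent 2 has no influence on the outcome.

\begin{proposition}[\citealp{HPZ}]\label{prop:match}
Under every valid distribution, the DSIC mechanism Pick-$r_0$ has approximation ratio at least $\alpha-o(1)$.
\end{proposition}

Welfare and envy are both governed by one quantity, the value that agent 1 leaves behind. Rescale $\D$ to have support in $[0,1]$, and define
\[
s(t)=\Pr[X>t],\qquad
L(r)=\int_0^1(s(t)-r)^+\,dt,\qquad
W(r)=(2-r)\mu-L(r).
\]
All three functions are continuous.

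\begin{lemma}\label{lem:pick}
Let $r\in[0,1]$.
\begin{enumerate}
\item[(1)] The expected welfare per item of Pick-$r$ tends to $W(r)$. If $r<1/2$ and $L(r)<\mu/2$, then Pick-$r$ is envy-free with high probability.
\item[(2)] $\OPT<2\mu-4rL(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we show that the agents' values for the two bundles, divided by $m$, are as follows, up to errors of expected absolute value $O(m^{-1/2})$, uniformly in $r$.
\begin{center}
\begin{tabular}{lcc}
\toprule
 & own bundle & other bundle\\
\midrule
agent 1 & $\mu-L(r)$ & $L(r)$\\
agent 2 & $(1-r)\mu$ & $r\mu$\\
\bottomrule
\end{tabular}
\end{center}
Let $k=\lfloor rm\rfloor$, and let $N_t\sim\mathrm{Bin}(m,s(t))$ count the items with $u_j>t$. Exactly $(N_t-k)^+$ of these go to agent 2, so agent 1 values the other bundle at $\int_0^1(N_t-k)^+\,dt$. Since $\E|N_t/m-s(t)|\le m^{-1/2}$ and $|k/m-r|\le1/m$, this gives the entry $L(r)$.

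Agent 1's total value is a sum of $m$ independent draws from $\D$. Conditional on $u$, agent 2's values for the two bundles are sums of $m-k$ and $k$ independent draws. Each of these sums has variance at most $m$, which gives the other three entries. Adding the own-bundle entries gives $W(r)$. Comparing the entries within each row gives the envy-freeness claim, by Markov's inequality.

For (2), the identity $s^2-4r(s-r)=(s-2r)^2$ shows that $s^2\ge4r(s-r)^+$, with strict inequality unless $s\in\{0,2r\}$. The function $s(t)$ moves continuously from $s(0)=1$ to $s(1)=0$, so the inequality is strict on an interval of $t$. Therefore
\[
2\mu-\OPT=\E\min(X,Y)=\int_0^1s(t)^2\,dt>4rL(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:match}]
We have $2\alpha=2-r_0$ and $4\alpha r_0=1$. Multiplying part (2) of Lemma~\ref{lem:pick} by $\alpha$ gives
\[
\alpha\,\OPT<(2-r_0)\mu-L(r_0)=W(r_0),
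\]
and part (1) completes the proof.
\end{proof}

\paragraph{Incorporating Fairness.}
The quota $r_0$ may be too small to prevent agent 1 from envying agent 2. In that case Lemma~\ref{lem:pick} forces the benchmark $\OPT$ to be small, and a nearly even split has enough welfare.

\begin{theorem}[\citealp{HPZ}]\label{thm:fair}
For every valid distribution there is an $r$, independent of $m$, such that the DSIC mechanism Pick-$r$ is envy-free with high probability and has approximation ratio at least $\alpha-o(1)$.
\end{theorem}

\begin{proof}
If $L(r_0)<\mu/2$, then $r=r_0$ works, by Proposition~\ref{prop:match} and Lemma~\ref{lem:pick}(1).

Otherwise, apply Lemma~\ref{lem:pick}(2) at $r_0$ and at $1/2$. Since $\OPT\ge\mu$, we obtain
\[
\OPT<(2-2r_0)\mu=\sqrt2\,\mu
\qquad\text{and}\qquad
L(1/2)<\mu-\frac{\OPT}{2}\le\frac\mu2.
\]
Together these give
\[
W(1/2)=\frac{3\mu}{2}-L(1/2)>\frac{\mu+\OPT}{2}
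>\frac12\Bigl(\frac1{\sqrt2}+1\Bigr)\OPT=\alpha\,\OPT.
\]
By continuity, $L(r)<\mu/2$ and $W(r)>\alpha\,\OPT$ for all $r<1/2$ close enough to $1/2$. By Lemma~\ref{lem:pick}(1), any such $r$ works.
\end{proof}

In the second case one can also take $r=1/2-m^{-1/4}$, as \citet{HPZ} do. Then $L(r)\to L(1/2)$ and $W(r)\to W(1/2)$, and agent 2's margin $(1-2r)\mu=2\mu m^{-1/4}$ dominates the $O(m^{-1/2})$ errors in the table. This recovers their observation that, for every distribution, one of two prior-independent mechanisms suffices.

\subsection{Connection to Prophet Inequalities}

A gambler who sees $X$, and must either keep it or accept the unseen $Y$, earns $\E\max(X,\mu)$ under optimal play. \citet{HPZ} identified the gambler's value with the limiting welfare of the best quota mechanism. For two agents, \eqref{eq:bound} extends this identification to the best of all DSIC mechanisms.

\begin{corollary}\label{cor:exact}
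For every valid distribution, the best expected welfare per item of a two-agent DSIC mechanism is at most $\E\max(X,\mu)$ for every $m$, and converges to this value as $m\to\infty$.
\end{corollary}

\begin{proof}
The upper bound is \eqref{eq:bound}. For the limit, use Pick-$r$ with $r=s(\mu)$. Since $s$ is nonincreasing,
\[
L(r)=\int_0^\mu(s(t)-r)\,dt=\E\min(X,\mu)-r\mu.
\]
Hence $W(r)=2\mu-\E\min(X,\mu)=\E\max(X,\mu)$, and Lemma~\ref{lem:pick}(1) applies.
\end{proof}

\section{Discussion}

The two-agent bound depends only on how a mechanism responds to swapping the reports, and the incentive constraints determine the form of that response directly. We close with the scope of the argument.

\paragraph{More Than Two Agents.}
\citet{HPZ} also give guarantees for more agents and for Bayesian incentive compatibility, which we have not revisited. They ask whether their DSIC ratio of about $0.745$ for many agents is optimal. Our proof uses the fact that one agent's bundle determines the whole allocation, so it does not answer this question.

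\paragraph{Correlated Items.}
The derivation of \eqref{eq:bound} needs only that $u$ and $v$ are independent, identically distributed, integrable, and almost surely generic. Under these assumptions it gives $\E[\sw_A]\le\sum_j\E\max(u_j,\E u_j)$, even if an agent's item values are correlated or have different marginals.

\paragraph{Randomized Mechanisms.}
By linearity, \eqref{eq:bound} also holds for lotteries over deterministic DSIC mechanisms. A mechanism that is only truthful in expectation can have a continuum of fractional outcomes, so there need not be a finite set of walls. We leave open whether \eqref{eq:bound} holds for this larger class.

\end{document}
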